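\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\newcommand{\Pone}{\ensuremath{\mathcal{P}_1}}
\newcommand{\Ptwo}{\ensuremath{\mathcal{P}_2}}
\newcommand{\EL}{\mathsf{EL}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\integ}{\mathbb{Z}}

\title{Optimal Memory Bounds for Multi-Dimensional Quantitative Objectives: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Multi-dimensional energy and mean-payoff games with a parity condition model reactive systems that manage several resources while meeting a functional specification. Chatterjee, Randour and Raskin proved that exponential memory is sufficient, and in general necessary, for finite-memory winning strategies in these games. We give a short proof of their theorem that follows a single quantity: the largest loss of energy between two positions of a play. First, a pigeonhole argument bounds this loss when player~1 plays alone. Second, the loss is subadditive under interleaving, so an adversary multiplies the bound by at most the number of his memoryless strategies. Finally, the bound can be checked by saturating counters, and these serve as the memory. The proof needs no self-covering trees and no encoding of parity into energy, and the resulting bound does not depend on the number of priorities.
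\end{abstract}

\section{Introduction}

A game on a finite graph describes the interaction between a controller, player~1, and its environment, player~2. When the edges carry vectors of integer weights, the game also records the use of several resources. An \emph{energy} objective asks that no resource ever be exhausted, starting from an initial credit that player~1 may choose. A \emph{mean-payoff} objective asks that the long-run average of each resource meet a threshold. A \emph{parity} condition adds an $\omega$-regular requirement to either one.

A winning strategy can be implemented only if it has finite memory, and the size of that memory measures the cost of the controller. Chatterjee, Randour and Raskin~\cite[Theorem~1]{CRR14} showed that this size is exponential in the worst case. Their upper bound represents strategies by even-parity self-covering trees. It bounds the depth of these trees by splitting the weights and extending results of~\cite{BJK10}. It then uses that depth to encode parity into further energy dimensions, and applies the depth bound again to the new game. Last, it compresses the new tree, either by merging nodes or through a fixed point computation.

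\smallskip\noindent\textbf{Our contributions.}
We prove the same theorem without these constructions. The \emph{drop} of a play is the largest amount by which an energy level falls from one position to a later one. The proof has three steps.
\textbf{($i$) One player.} From any winning play we extract one with at most exponential drop, by rounding and the pigeonhole principle.
\textbf{($ii$) Two players.} Player~1 answers the choices of his adversary by interleaving plays of simpler games. Their drops at worst add up, and the parity condition is preserved.
\textbf{($iii$) Memory.} A play has drop at most $C$ exactly when counters that saturate at $C$ stay non-negative. What remains is an ordinary parity game, so the counters are all the memory needed.

The simplification comes from carrying the drop through step~($ii$). Initial credits also add up under interleaving, but a bound on the credit cannot be checked with finite memory. Memory sizes multiply, which leads to a doubly exponential bound. The drop both adds up and can be checked with finite memory.

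We also prove the lower bound, and recover the symbolic synthesis algorithm of~\cite{CRR14} as a corollary. The results of~\cite{CRR14} on trading memory for randomness are a separate subject and are not treated here.

\smallskip\noindent\textbf{Related works.}
The closest proofs are those of~\cite{CRR14} and of Br\'azdil, Jan\v{c}ar and Ku\v{c}era~\cite{BJK10}, and the induction on the choices of player~2 is taken from them. The same switching argument appears in~\cite{CD10,VCDHRR15}, and for general objectives closed under interleaving in~\cite{Kop06,GK14}. It is already remarked in~\cite{BJK10} that the largest decrease of a counter in a self-covering tree matters more than the depth of the tree.

Shortening a closed walk by solving for the multiplicities of its cycles goes back to Rackoff~\cite{Rac78}, who used the bounds of~\cite{BT76}. Our Lemma~\ref{lem:small} is a bound of that classical kind, and its proof is in the spirit of~\cite{Pot91,EW18}. Saturating counters are the weak upper bounds of~\cite{BFLMS08,FJLS11}. They underlie the algorithm of~\cite{CRR14}, and are used in~\cite{AMPR20} for one-dimensional energy parity games. The games in our lower bound are those of~\cite{CRR14}; Dantam and Mayr~\cite{DM26} use constant adversaries, as we do, on a variant of them.

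A different line of work~\cite{JLS15,CJLS17} passes through bounding games and perfect half spaces. It is considerably more involved, and gives pseudo-polynomial bounds when the numbers of dimensions and priorities are fixed. We do not recover those bounds.

\section{Preliminaries}

\noindent\textbf{Game structures.}
A \emph{game} $G$ consists of a finite set of states $S=S_1\uplus S_2$, an initial state $s_{init}$, edges $E\subseteq S\times S$, weights $w\colon E\to\integ^k$ with $k\geq1$, and priorities $p\colon S\to\nat$. Every state $s$ has out-degree $\deg(s)\geq1$, and player $\mathcal{P}_i$ chooses the next edge at the states of $S_i$. Throughout, $n$ is an upper bound on $|S|$, and the integer $W\geq1$ is an upper bound on the absolute values of the weights. Comparisons, minima and roundings of vectors are componentwise, and a scalar used as a vector is repeated in every dimension.

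\smallskip\noindent\textbf{Paths.}
We view a path as a sequence of edges. A \emph{play} is an infinite path, and a \emph{factor} of a path is a finite, possibly empty, block of consecutive edges. The \emph{energy level} $\EL(\rho)$ of a finite path $\rho$ is the sum of its weights. For a play $\pi$, we write $\pi(i)$ for its prefix of length $i$, and $\Inf(\pi)$ for the set of states it visits infinitely often.

\smallskip\noindent\textbf{Objectives.}
A play $\pi$ satisfies
\begin{itemize}
\item the \emph{energy} objective with credit $v_0\in\nat^k$ if $v_0+\EL(\pi(i))\geq0$ for all $i$;
\item the \emph{mean-payoff} objective with threshold $v\in\mathbb{Q}^k$ if $\liminf_{i\to\infty}\EL(\pi(i))/i\geq v$;
\item the \emph{parity} objective if the least priority in $\Inf(\pi)$ is even.
\end{itemize}
In a \emph{multi energy parity game}, \Pone{} must satisfy the first objective, for a credit of his choice, together with the third. In a \emph{multi mean-payoff parity game}, he must satisfy the second and the third. Games without parity are the case $p=0$. We take the threshold to be $0$. The general case follows by replacing $w$ with $q(w-v)$, where $q$ is a common denominator of $v$; this increases the binary size of the game only polynomially.

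\smallskip\noindent\textbf{Strategies.}
A \emph{strategy} of \Pone{} picks the next edge after every finite path ending in $S_1$. It \emph{forces} a property from $s$ if all plays from $s$ consistent with it have that property. It is \emph{winning} if it forces the objective from $s_{init}$. It has \emph{memory $|M|$} if it is given by a finite set $M$, an initial value $m_0\in M$, a next-move function $M\times S_1\to S$, and an update function $M\times S\to M$ that is applied on leaving a state. It is \emph{memoryless} if $|M|=1$. Randomizing the moves does not help to force a property, since one may fix a move in each support without changing the memory.

\smallskip\noindent\textbf{Classical facts.}
We use only the following three results without proof.
\begin{itemize}
\item \emph{Dickson's lemma}~\cite{Dic13}. Every infinite sequence $x_1,x_2,\ldots$ in $\nat^k$ has $x_i\leq x_j$ for some $i<j$.
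\item \emph{Euler's theorem.} Call a finite multiset of edges \emph{balanced} if it enters each state as often as it leaves it. A non-empty, connected, balanced multiset is the multiset of edges of a closed walk.
\item \emph{Memoryless determinacy}~\cite{EJ91,Zie98}. If \Pone{} has a winning strategy in a finite game whose only objective is parity, then he has a memoryless one.
\end{itemize}
Section~\ref{sec:symb} shows that even the third can be avoided.

\section{Optimal memory bounds}

We show that if \Pone{} can keep the energy levels bounded from below at all, then he can keep the drop below an explicit bound. The bound is the product of
\[
B=(3n^3W)^{k+1}\qquad\text{and}\qquad D=\prod_{s\in S_2}\deg(s)\;\leq\; n^n .
\]

\paragraph{\textbf{Viable plays and good plays.}}
A play is \emph{viable} if it satisfies parity and the energy levels of its prefixes are bounded from below. Removing a finite prefix preserves viability.

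A path has \emph{drop at most $C$} if $\EL(\rho)\geq-C$ for each of its factors $\rho$. It is \emph{$C$-good} if it has drop at most $C$ and, in case it is infinite, satisfies parity. Every prefix of a $C$-good path is $C$-good. A $C$-good play satisfies the energy objective with credit $C$, and hence the mean-payoff objective with threshold $0$.

A path is an \emph{interleaving} of $\pi_1,\ldots,\pi_d$ if its positions can be partitioned into $d$ subsequences that spell these paths.

\begin{lemma}\label{lem:mix}
A play that is an interleaving of $d$ paths, all $C$-good, is $dC$-good.
\end{lemma}

\begin{proof}
Let $\pi$ be an interleaving of $\pi_1,\ldots,\pi_d$. A factor of $\pi$ is an interleaving of one factor of each $\pi_i$, so its energy level is at least $-dC$. The set $\Inf(\pi)$ is the union of the sets $\Inf(\pi_i)$ over the infinite $\pi_i$. Each of these has an even least priority, and so does their union.\qed
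\end{proof}

\paragraph{\textbf{One player.}}
A viable play contains a closed walk of non-negative energy level, which we want to shorten. We will do so by lowering the multiplicities of its cycles, keeping each of them positive.

\begin{lemma}\label{lem:small}
Let $V$ be a $k\times r$ integer matrix with entries of absolute value at most $H\in\nat$. If $Va\geq0$ for some integer vector $a\geq1$, then this holds for some integer vector $a$ with $1\leq a\leq(2rH+1)^k$.
\end{lemma}

\begin{proof}
Choose a solution $a\geq1$ with the least sum of entries. Let $N$ be its largest entry and let $z=Va\geq0$. For $1\leq i\leq N$, put
\[
a^i=\lceil ia/N\rceil,\qquad z^i=\lceil iz/N\rceil,\qquad
u^i=Va^i-z^i=V(a^i-ia/N)-(z^i-iz/N).
\]
The rounding errors lie in $[0,1)$, so the entries of $u^i$ are integers in $[-rH,rH]$. If $N>(2rH+1)^k$, then $u^i=u^j$ for some $i<j$. We have $1\leq a^i\leq a^j\leq a$. Moreover $a^i\neq a^j$, since these vectors equal $i$ and $j$ in a coordinate where $a$ equals $N$. Hence $b=a-a^j+a^i$ satisfies $b\geq1$ and has a smaller sum than $a$. But $Vb=z-z^j+z^i\geq0$, because $z^j\leq z$ and $z^i\geq0$. This contradicts the choice of $a$.\qed
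\end{proof}

\begin{lemma}\label{lem:one}
If there is a viable play from a state $s$, then there is a $B$-good play from $s$.
\end{lemma}

\begin{proof}
Let $\pi$ be viable, and let $F$ be the set of edges it takes infinitely often. Choose infinitely many visits to one state such that, between any two of them, $\pi$ uses exactly the edges of $F$. The energy levels at these visits are bounded from below. So Dickson's lemma gives a closed walk with edge set $F$ and non-negative energy level.

The edges of this walk form a balanced multiset. As long as the multiset is non-empty, pick a simple cycle in it and remove as many copies of that cycle as possible. Each step preserves balance and exhausts an edge. This writes the multiset as a positive integer combination of $r\leq n^2$ simple cycles.

Apply Lemma~\ref{lem:small} to the matrix whose columns are the energy levels of these cycles, with $H=nW$. We obtain new multiplicities, between $1$ and $(3n^3W)^k$, whose combination still has non-negative energy level. This combination is balanced and has the connected edge set $F$. By Euler's theorem it forms a closed walk $\gamma$, of length $L\leq n^3(3n^3W)^k$.

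Consider the play that goes from $s$ to the start of $\gamma$ in fewer than $n$ steps and then repeats $\gamma$ forever. It visits the same states infinitely often as $\pi$, so it satisfies parity. Any $L$ consecutive edges of its periodic part have energy level $\EL(\gamma)\geq0$. Each factor consists of such blocks and fewer than $n+L$ other edges, so the drop is at most $(n+L)W\leq B$.\qed
\end{proof}

\paragraph{\textbf{Two players.}}
When \Ptwo{} has $d$ choices at some state, \Pone{} runs one play for each choice and resumes it whenever that choice is made.

\begin{lemma}\label{lem:two}
If \Pone{} can force a viable play from a state $s$, then he can force a $DB$-good play from $s$.
\end{lemma}

\begin{proof}
Let $U$ be the set of states from which \Pone{} can force a viable play. A strategy that does so never leaves $U$, because suffixes of viable plays are viable. In particular, \Ptwo{} has no edge leaving $U$. We may therefore restrict the game to $U$, which does not increase $D$. So assume that \Pone{} can force a viable play from \emph{every} state. We prove the conclusion for all states of all such games, by induction on $D$.

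If $D=1$, then \Ptwo{} has no choice, and \Pone{} follows the play given by Lemma~\ref{lem:one}.

Otherwise, some $t\in S_2$ has outgoing edges $e_1,\ldots,e_d$ with $d\geq2$. Let $G_i$ be the game in which only $e_i$ is kept at $t$. This only restricts \Ptwo, so the induction hypothesis applies to $G_i$, with $D/d$ in place of $D$. Put $C=DB/d$. Let $\lambda_i$ force a $C$-good play in $G_i$, from $s$ if $i=1$ and from $t$ if $i\geq2$.

In $G$, \Pone{} maintains paths $\pi_1,\ldots,\pi_d$, one of which is \emph{active}. Initially they are empty, $\pi_1$ is active and located at $s$, and the others are located at $t$. He proceeds as follows.
\begin{itemize}
\item At a state of $S_1$, he takes the edge that $\lambda_i$ prescribes after the active path $\pi_i$.
\item At $t$, when \Ptwo{} takes $e_i$, the path $\pi_i$ becomes the active one.
\item Every edge taken, including this $e_i$, is appended to the active path.
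\end{itemize}
At all times the active path ends at the current state and the others end at $t$. Indeed, the active path changes only at $t$, when all the paths end there. Thus each $\pi_i$ is a path of $G_i$ consistent with $\lambda_i$. In the limit it is a $C$-good play or a prefix of one. The play in $G$ is an interleaving of $\pi_1,\ldots,\pi_d$, so it is $DB$-good by Lemma~\ref{lem:mix}.\qed
\end{proof}

\paragraph{\textbf{From drop to memory.}}
The strategy just built may use a great deal of memory. We only need to know that it exists.

\begin{lemma}\label{lem:mem}
Let $C\in\nat$. If \Pone{} can force a $C$-good play from $s_{init}$, then he can do so with memory at most $n(C+1)^k+1$.
\end{lemma}

\begin{proof}
Start with the vector of counters $c=C$, and update it to $\min(C,\,c+w(e))$ on each edge $e$. By induction on the length of a path $\rho$, the value of counter $j$ after $\rho$ is
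\[
C+\min\{\EL(\rho')(j)\mid \rho' \text{ is a possibly empty suffix of }\rho\}.
\]
So a play has drop at most $C$ if and only if the counters stay non-negative along it.

Form the parity game on $S\times\{0,\ldots,C\}^k$ that tracks the counters, starting from $(s_{init},C)$. The pair $(s,c)$ has the owner and the priority of $s$. An edge that would make a counter negative leads instead to a sink $\bot$ of odd priority. The winning plays of this game correspond exactly to the $C$-good plays of $G$ from $s_{init}$. Hence \Pone{} wins it, and he has a memoryless winning strategy.

To follow that strategy in $G$, he stores the pair $(s,c)$ that he left last, with one extra memory value for the start. This and the current state determine the current pair.\qed
\end{proof}

\paragraph{\textbf{Lower bound.}}
In the following games, taken from~\cite{CRR14}, \Pone{} has to cancel $K$ binary choices of his adversary.

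\begin{lemma}\label{lem:low}
For every $K\geq1$, there is a multi energy game with $6K$ states, dimension $2K$ and weights in $\{-1,0,1\}$, which \Pone{} wins, and in which every winning strategy, for any credit, needs memory at least $2^K$.
\end{lemma}

\begin{proof}
Let $x_i\in\integ^{2K}$ have entry $1$ in dimension $2i-1$, entry $-1$ in dimension $2i$, and $0$ elsewhere. Arrange states $s_1,\ldots,s_K\in S_2$ and $t_1,\ldots,t_K\in S_1$ in this cyclic order, with $s_{init}=s_1$. From each $s_i$ and each $t_i$, two edges of weights $x_i$ and $-x_i$ lead to two new states. Each new state has a single edge, of weight $0$, to the next state in the cyclic order.

In one round, \Ptwo{} thus chooses $a\in\{\pm1\}^K$, then \Pone{} chooses $b\in\{\pm1\}^K$, and the energy level changes by $\sum_i(a_i+b_i)x_i$. By answering $b=-a$, \Pone{} wins with credit $1$.

For a strategy with memory $M$, the answer $b$ is a function of the memory value on arrival at $t_1$. If $|M|<2^K$, then for some $a$ the answer $-a$ is never given. Let \Ptwo{} choose this $a$ in every round, and consider the $K$ dimensions in which $\sum_i a_ix_i$ equals $-1$. Over a round, the $i$-th of them changes by $0$ if $b_i=-a_i$, and by $-2$ otherwise. Their sum therefore falls by at least $2$ in every round, and no credit suffices.\qed
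\end{proof}

We can now assemble the theorem of~\cite{CRR14}, with explicit bounds.

\begin{theorem}[Optimal memory bounds]\label{thm:main}
Let $C=D\,(3n^3W)^{k+1}$.
\begin{enumerate}
\item[(1)] If \Pone{} has a winning strategy in a multi energy parity game, then he has one with finite memory, for credit $C$ in every dimension.
\item[(2)] If \Pone{} has a finite-memory winning strategy in a multi energy parity game, or in a multi mean-payoff parity game, then he has one with memory at most
\[
n(C+1)^k+1\;=\;2^{O(kn\log n\,+\,k^2\log(2nW))},
\]
which is singly exponential in the size of the game.
\item[(3)] There is a family of multi energy games without parity, with weights in $\{-1,0,1\}$, in which \Pone{} wins but every winning strategy needs exponential memory.
\end{enumerate}
\end{theorem}

\begin{proof}
In a multi energy parity game, every winning strategy forces a viable play.

In a multi mean-payoff parity game, so does every finite-memory winning strategy. To see this, consider the finite graph of pairs (state, memory value) reachable under the strategy. No cycle of this graph is negative in any dimension, since reaching it and repeating it would give a consistent play with negative mean-payoff. Every finite path splits into cycles and a simple path, so the energy levels are bounded from below.

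In both cases, Lemmas~\ref{lem:two} and~\ref{lem:mem} give a strategy with memory at most $n(C+1)^k+1$ that forces a $C$-good play. Such a play satisfies parity, energy with credit $C$, and mean-payoff with threshold $0$. This proves (1) and (2). Assertion (3) is Lemma~\ref{lem:low}.\qed
\end{proof}

\section{Symbolic synthesis}\label{sec:symb}

The proof of Theorem~\ref{thm:main} is complete. We add a variant that spends one more counter for each odd priority, as in~\cite{CRR14,Jan15}. It does not use memoryless determinacy of parity games, and it yields the algorithm of~\cite[Theorem~2]{CRR14}.

\begin{corollary}
In multi energy parity games and multi mean-payoff parity games, a finite-memory winning strategy, if one exists, can be computed in exponential time by a greatest fixed point iteration on antichains.
\end{corollary}

\begin{proof}
For each of the $m\leq n$ odd priorities $q$ that occur, add a dimension. In it, an edge leaving $s$ weighs $-1$ if $p(s)=q$, weighs $+\infty$ if $p(s)<q$, and weighs $0$ otherwise. A play with finite drop in these dimensions satisfies parity: if an odd $q$ were its least recurring priority, it would have arbitrarily negative factors in the dimension of $q$.

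The closed walk $\gamma$ in Lemma~\ref{lem:one} has an even least priority, so its weight in each new dimension is $0$ or $+\infty$. The proofs of Lemmas~\ref{lem:mix}, \ref{lem:one} and~\ref{lem:two} therefore bound the drop by $DB$ in all $k+m$ dimensions.

Build the game of Lemma~\ref{lem:mem} with $k+m$ counters and $C=DB$, where a weight $+\infty$ resets a counter to $C$. Now \Pone{} only has to avoid $\bot$, and he can do so whenever $G$ has a finite-memory winning strategy. The positions from which he can avoid $\bot$ form the greatest fixed point of the controllable predecessor operator on $S\times\{0,\ldots,C\}^{k+m}$. Any memoryless choice of moves that stays in this set is winning. The counter update is monotone, so every iterate is upward closed in the counters and is represented by the antichain of its minimal elements. The computation takes time polynomial in $n(C+1)^{k+m}$.\qed
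\end{proof}

A strategy found with a smaller value of $C$ is winning as well. One can therefore increase $C$ incrementally and stop at the first success, or at $DB$.

\section{Conclusion}

The exponential memory bound for multi energy and multi mean-payoff parity games follows from three properties of the drop. It is at most exponential for one player, it is subadditive under interleaving, and it is checked by bounded counters. The only factor of our bound that can be exponential in the number of states, for a fixed dimension, is the number $D$ of memoryless strategies of the adversary. It would be interesting to know whether an equally short argument can remove this factor and reach the pseudo-polynomial bounds of~\cite{JLS15,CJLS17}.

\begin{thebibliography}{99}

\bibitem{AMPR20}
G.~Amram, S.~Maoz, O.~Pistiner, and J.O. Ringert.
Energy $\mu$-calculus: Symbolic fixed-point algorithms for $\omega$-regular energy games.
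arXiv:2005.00641, 2020.

\bibitem{BT76}
I.~Borosh and L.B. Treybig.
Bounds on positive integral solutions of linear Diophantine equations.
\emph{Proc. of the American Mathematical Society}, 55(2):299--304, 1976.

\bibitem{BFLMS08}
P.~Bouyer, U.~Fahrenberg, K.G. Larsen, N.~Markey, and J.~Srba.
Infinite runs in weighted timed automata with energy constraints.
In \emph{Proc. of FORMATS}, LNCS 5215, pages 33--47. Springer, 2008.

\bibitem{BJK10}
T.~Br\'azdil, P.~Jan\v{c}ar, and A.~Ku\v{c}era.
Reachability games on extended vector addition systems with states.
In \emph{Proc. of ICALP}, LNCS 6199, pages 478--489. Springer, 2010. Full version: arXiv:1002.2557.

\bibitem{CD10}
K.~Chatterjee and L.~Doyen.
Energy parity games.
In \emph{Proc. of ICALP}, LNCS 6199, pages 599--610. Springer, 2010.

\bibitem{CRR14}
K.~Chatterjee, M.~Randour, and J.-F. Raskin.
Strategy synthesis for multi-dimensional quantitative objectives.
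\emph{Acta Informatica}, 51(3-4):129--163, 2014. Theorem numbers refer to arXiv:1201.5073.

\bibitem{CJLS17}
T.~Colcombet, M.~Jurdzi\'nski, R.~Lazi\'c, and S.~Schmitz.
Perfect half space games.
In \emph{Proc. of LICS}. IEEE, 2017. arXiv:1704.05626.

\bibitem{DM26}
M.~Dantam and R.~Mayr.
Mean-payoff-parity and lifting strategies from MDPs to 2-player stochastic games.
In \emph{Proc. of CONCUR}, 2026. Full version: arXiv:2606.19324.

\bibitem{Dic13}
L.E. Dickson.
Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors.
\emph{American Journal of Mathematics}, 35(4):413--422, 1913.

\bibitem{EW18}
F.~Eisenbrand and R.~Weismantel.
Proximity results and faster algorithms for integer programming using the Steinitz lemma.
In \emph{Proc. of SODA}. SIAM, 2018.

\bibitem{EJ91}
E.A. Emerson and C.~Jutla.
Tree automata, mu-calculus and determinacy.
In \emph{Proc. of FOCS}, pages 368--377. IEEE, 1991.

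\bibitem{FJLS11}
U.~Fahrenberg, L.~Juhl, K.G. Larsen, and J.~Srba.
Energy games in multiweighted automata.
In \emph{Proc. of ICTAC}, LNCS 6916, pages 95--115. Springer, 2011.

\bibitem{GK14}
H.~Gimbert and E.~Kelmendi.
Submixing and shift-invariant stochastic games.
arXiv:1401.6575, 2014.

\bibitem{Jan15}
P.~Jan\v{c}ar.
On reachability-related games on vector addition systems with states.
In \emph{Proc. of RP}, LNCS 9328. Springer, 2015.

\bibitem{JLS15}
M.~Jurdzi\'nski, R.~Lazi\'c, and S.~Schmitz.
Fixed-dimensional energy games are in pseudo-polynomial time.
In \emph{Proc. of ICALP}. Springer, 2015. arXiv:1502.06875.

\bibitem{Kop06}
E.~Kopczy\'nski.
Half-positional determinacy of infinite games.
In \emph{Proc. of ICALP}, LNCS 4052. Springer, 2006.

\bibitem{Pot91}
L.~Pottier.
Minimal solutions of linear diophantine systems: Bounds and algorithms.
In \emph{Proc. of RTA}, LNCS 488. Springer, 1991.

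\bibitem{Rac78}
C.~Rackoff.
The covering and boundedness problems for vector addition systems.
\emph{Theor. Comput. Sci.}, 6:223--231, 1978.

\bibitem{VCDHRR15}
Y.~Velner, K.~Chatterjee, L.~Doyen, T.A. Henzinger, A.~Rabinovich, and J.-F. Raskin.
The complexity of multi-mean-payoff and multi-energy games.
\emph{Information and Computation}, 241:177--196, 2015.

\bibitem{Zie98}
W.~Zielonka.
Infinite games on finitely coloured graphs with applications to automata on infinite trees.
\emph{Theor. Comput. Sci.}, 200(1-2):135--183, 1998.

\end{thebibliography}

\end{document}
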